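\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumitem}

\def\eps{\varepsilon}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\Id{\mathbb{I}}
\def\Ascr{\mathcal{A}}
\def\Bscr{\mathcal{B}}
\def\Cscr{\mathcal{C}}
\def\Fscr{\mathcal{F}}
\def\Hscr{\mathcal{H}}
\def\Kscr{\mathcal{K}}
\def\Lscr{\mathcal{L}}
\def\Oscr{\mathcal{O}}
\def\Tscr{\mathcal{T}}
\def\Uscr{\mathcal{U}}
\def\Vscr{\mathcal{V}}
\def\Xscr{\mathcal{X}}
\def\Yscr{\mathcal{Y}}
\newcommand{\inter}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{On the continuation of degenerate periodic orbits:\\
necessary and sufficient conditions}
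\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A completely resonant torus of an integrable Hamiltonian is filled with
periodic orbits, and a normal form of finite order singles out candidates
for their continuation. We give a necessary and sufficient condition for a
candidate to have a unique continuation, whatever the neglected terms are.
We also show that $r$ normalization steps determine the equation for the
candidates to order $2r+1$. This doubles the degeneracy allowed by the
theorem of Penati, Sansottera and Danesi, and removes its loss of accuracy.
For existence alone, no non-degeneracy of the candidate is needed once the
order is large. The isolated orbits that withstand all $C^2$-small
remainders are characterized topologically, and we prove that no such
characterization holds for analytic remainders.
\end{abstract}

\section{Introduction}

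Let
\[
H(I,\varphi,\eps)=H_0(I)+\eps H_1(I,\varphi,\eps)\ ,\qquad
I\in\RR^n,\quad\varphi\in\TT^n,\quad n\geq2\ ,
\]
be a real analytic Hamiltonian whose integrable part satisfies the twist
condition. A torus of $H_0$ with commensurable frequencies is a union of
periodic orbits with a common period $T$. The problem is to tell which of
them can be continued to $\eps\neq0$.

Poincar\'e \cite{Poi} proved that continuation is possible at the
non-degenerate critical points of the averaged perturbation. The variational
approach of Weinstein \cite{Wei73} and Moser \cite{Mos76} needs no such
assumption, but it counts the orbits without locating them. In the
degenerate case, Meletlidou and Stagika \cite{MelS06} went to second order,
and Penati, Sansottera and Danesi \cite{PSD18} constructed a normal form of
arbitrary order $r$, whose relative equilibria are approximate periodic
orbits. If the inverse of the linearized periodicity equations at one of
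these has size $\eps^{-\alpha}$, with $2\alpha<r$, the Newton--Kantorovich
method gives a true orbit at distance $\Oscr(\eps^{r-\alpha})$. This result
was extended to lower dimensional tori in \cite{SDPP20} and applied to
lattices in \cite{DSPP22}. Higher order averaging for general differential
equations \cite{CLN17} has a similar restriction: unless the first
non-vanishing bifurcation function has a simple zero, the order of the
expansion must be about twice that of the degeneracy. All these conditions
are only sufficient.

Here we replace the inequality $2\alpha<r$ by a condition that is necessary
and sufficient for unique continuation, and we obtain twice as many orders
from the same normal form. We then drop uniqueness, and with it every
assumption on the linearized equations at the candidate.

\begin{remark}\label{rem:eig}
The hypothesis of \cite[Theorem~1.1]{PSD18} is a lower bound on eigenvalues,
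whereas its proof uses the norm of the inverse matrix. The two are not
equivalent, and Section~\ref{sbs:examples} shows that the statement with
eigenvalues fails already for $n=r=2$. Our comparisons refer to the version
with the norm.
\end{remark}

\subsection{Outline of the method and statement of the main results}

We use resonant variables from the start: the angles are
$\hat q=(q_1,q)\in\TT\times\TT^{n-1}$, with $q_1$ the fast one, and the
actions are $\hat p=(p_1,p)$. We also allow transversal variables $w$ in a
real Hilbert space $E$, with $\dot w=J\nabla_wH$ and $J^*=J^{-1}=-J$. Thus
$E=\{0\}$ for full dimensional tori, while infinite lattices correspond to
$\dim E=\infty$. With $z=(\hat q,\hat p,w)$, the Hamiltonian is
\begin{equation}\label{frm:H}
H=H_0(\hat p,w)+\eps H_1(z,\eps)\ ,\qquad
H_0=\omega p_1+\tfrac12\inter{C\hat p,\hat p}
+\tfrac12\inter{\Omega w,w}+\Oscr(|\hat p|^3+|w|^3)\ .
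\end{equation}
It is real analytic and bounded on a complex neighbourhood of
$\{\hat p=0,\,w=0,\,\eps=0\}$. We take $\omega>0$ and $T=2\pi/\omega$, and
we assume throughout that
\[
C\quad\hbox{and}\quad e^{TJ\Omega}-\Id\quad\hbox{are invertible.}
\]
The unperturbed orbits are $z_0(t;q)=((\omega t,q),0,0)$.

The parameter $\eps$ is small and positive, and $c$ denotes positive
constants independent of it. For a square matrix we set
$\sigma(B)=\min_{|v|=1}|Bv|$. In identities between analytic functions,
$\Oscr(\eps^k)$ is $\eps^k$ times an analytic function, so it may be
differentiated.

Fix two small neighbourhoods $\Vscr\subset\Uscr$ of the torus.
\emph{Periodic orbit} always means $T$-periodic orbit contained in $\Vscr$.
For $R\in C^\infty(\Uscr)$, let $\norm R$ be the $C^2$ norm. A
\emph{remainder of order $\ell$} is a family $R_\eps$ with
$\norm{R_\eps}=\Oscr(\eps^\ell)$, with no regularity required in $\eps$. The
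Hamiltonians $H$ and $H+\eps R_\eps$ then agree through order $\eps^\ell$.

A classical reduction, recalled in Lemma~\ref{lem:W}, identifies the
periodic orbits of $H+\eps R$ with the critical points of a function
$W_R(\cdot,\eps)$ on $\TT^{n-1}$. For $R=0$ we get an analytic function
$W(q,\eps)$. We call an analytic map $g(q,\eps)\in\RR^{n-1}$ a
\emph{selection map of order $\ell\geq1$} if
\begin{equation}\label{frm:sel}
(\nabla W)(\Psi(q,\eps),\eps)=A(q,\eps)\,g(q,\eps)+\Oscr(\eps^\ell)
\end{equation}
for some analytic $\Psi=q+\Oscr(\eps)$ and $A=\Id+\Oscr(\eps)$. The Taylor
polynomial of $\nabla W$ of degree $\ell-1$ in $\eps$ is an example. The
\emph{label} of a periodic orbit is the preimage under $\Psi$ of its
critical point. A \emph{candidate} is a family $q^*(\eps)$ of zeros of
$g(\cdot,\eps)$.

All we use of a normal form of order $r\geq1$ is that it provides loops
$\gamma(t;q,\eps)$ with
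\begin{equation}\label{frm:family}
\gamma(t;q,0)=z_0(t;q)\ ,\qquad
\dot\gamma-X_H(\gamma)=\eps N(t;q,\eps)\,g_r(q,\eps)+\Oscr(\eps^{r+1})\ .
\end{equation}
Here all functions are analytic and $T$-periodic in $t$, and $N(t;q,0)$ is
the inclusion of the $p$ directions. In the notation of
\cite{PSD18,SDPP20}, where the normalizing map $\Phi^{(r)}$ depends on a
parameter $q^*$, one takes
\[
\gamma(t;q^*,\eps)=\Phi^{(r)}(z_0(t;q^*))\ ,\quad
N=\partial_p\Phi^{(r)}\ ,\quad
\eps g_r(q^*,\eps)=\sum_{s=1}^r\nabla_qf_0^{(r,s)}(q;q^*)\big|_{q=q^*}\ .
\]
The zeros of $g_r$ are the candidates of those papers. We also consider the
action of these loops,
\begin{equation}\label{frm:action}
S_r(q,\eps)=\frac{\Ascr(\gamma(\cdot;q,\eps))}{\eps T}\ ,\qquad
\Ascr(z)=\int_0^T\Bigl(H(z)-\inter{\hat p,\dot{\hat q}}
+\tfrac12\inter{J\dot w,w}\Bigr)dt\ .
\end{equation}
Computing $S_r$ requires no further homological equation.

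\begin{proposition}\label{pro:double}
Assume \eqref{frm:family}. Then $g_r$ is a selection map of order $\ell=r$,
and $\nabla S_r$ is a selection map of order $\ell=2r+1$. In both cases, for
any remainder of order $\ell$, a periodic orbit of $H+\eps R_\eps$ with
label $q$ is $\Oscr(\eps^{r+1})$-close to $\gamma(\cdot;q,\eps)$, up to a
shift of time.
\end{proposition}

The gain is an instance of Wigner's $2n+1$ rule from quantum perturbation
theory. The action of approximate loops was used as an effective Hamiltonian
in \cite{AMS01}.

Given a candidate, let $\Gamma_\eps(t)$ be the connected component of
$\{q:|g(q,\eps)|<t\}$ that contains $q^*(\eps)$, with
$\Gamma_\eps(0)=\emptyset$. Define
\begin{equation}\label{frm:delta}
\delta(\eps)=\sup\bigl\{t\geq0:\ \sigma(Dg(q,\eps))\geq t
\hbox{ for all }q\in\Gamma_\eps(t)\bigr\}\ .
\end{equation}
Our main result says that this number, computed from $g$ alone, decides
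unique continuation.

\begin{theorem}\label{teo:main}
Let $g$ be a selection map of order $\ell$ and $q^*(\eps)$ a candidate. The
following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\delta(\eps)/\eps^\ell\to\infty$ as $\eps\to0$.
\item There are open sets $U_\eps\ni q^*(\eps)$ such that, for every
remainder of order $\ell$ and all sufficiently small $\eps$, exactly one
periodic orbit of $H+\eps R_\eps$ has its label in $U_\eps$.
\item Statement (b) holds for the remainders that are trigonometric
polynomials in $q$ of degree at most two.
\end{enumerate}
In that case one can take $U_\eps=\Gamma_\eps(\delta/2)$, and the label is
$q^*+\Oscr(\eps^\ell/\delta)$.
\end{theorem}

Condition (a) is akin to Kuo's criteria for the sufficiency of jets, see
\cite{BK17}. Here it concerns a single branch and Hamiltonian perturbations.
It is easy to check in two situations.

\begin{corollary}\label{cor:ranges}
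The statements of Theorem~\ref{teo:main} hold, and the label is
$q^*+\Oscr(\eps^{\ell-\alpha})$, in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $2\alpha<\ell$ and $\sigma(Dg(q^*,\eps))\geq c\eps^\alpha$.
\item $\alpha<\ell$, $q^*(\eps)\to q_0$, and $Lg=\eps^\alpha G$ near
$(q_0,0)$ for an analytic matrix $L$ and an analytic map $G$ with
$DG(q_0,0)$ invertible.
\end{enumerate}
\end{corollary}

Case (i) with $g=g_r$ is the theorem of \cite{PSD18}, by Lemma~\ref{lem:M}.
Case (ii) covers the candidates that come from the breaking of families, see
Section~\ref{sbs:families}. After the same $r$ normalization steps, the
results compare as follows.
\begin{center}
\begin{tabular}{l|l|l}
 & range & error of the approximate orbit\\ \hline
\cite{PSD18} & $\alpha<r/2$ & $\eps^{r-\alpha}$\\
(i) with $\nabla S_r$ & $\alpha<r+1/2$ & $\eps^{r+1}+\eps^{2r+1-\alpha}$\\
(ii) with $g_r$ & $\alpha<r$ & $\eps^{r-\alpha}$\\
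(ii) with $\nabla S_r$ & $\alpha<2r+1$ & $\eps^{r+1}+\eps^{2r+1-\alpha}$
\end{tabular}
\end{center}
The range in (i) is sharp for both selection maps
(Section~\ref{sbs:examples}).

If only existence is wanted, non-degeneracy is superfluous at large orders.
This is an analogue of Greenberg's approximation theorem \cite{Gre66}.

\begin{theorem}\label{teo:free}
There is an integer $a=a(H)\geq1$ with the following property. If $g$ is a
selection map of order $\ell>a$ and $g(q^*(\eps),\eps)=\Oscr(\eps^\ell)$,
then for small $\eps$ the Hamiltonian $H$ has a periodic orbit with label
$q^*+\Oscr(\eps^{\ell/a-1})$. Hence $z_0(\cdot;q_0)$ can be continued if and
only if $q_0$ is the limit of such a $q^*(\eps)$.

If $E=\{0\}$ and $H$ is a polynomial of degree at most $k$ in $\hat p$,
$\eps$, $\cos\hat q_j$, $\sin\hat q_j$, then $a$ depends only on $n$ and
$k$.
\end{theorem}

In general $a$ depends on the whole Hamiltonian. It remains to ask which
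orbits are guaranteed by finitely many terms of its expansion. Fix $\eps$
and an isolated critical point of $W(\cdot,\eps)$, and let $d$ be the
corank of the Hessian there. Eliminating the non-degenerate directions and
the constant term leaves an analytic germ $f(x)=\Oscr(|x|^3)$ on $\RR^d$. We
say that $f$ is \emph{fillable} on the closed ball $B_\rho$ if some smooth
function without critical points in $B_\rho$ agrees with $f$ near
$\partial B_\rho$. The orbit is \emph{inessential} if $d\geq1$ and $f$ is
fillable on all small balls. Otherwise it is \emph{essential}. For small
$\rho$ we set
\[
\Sigma_\pm=\{x\in\partial B_\rho:\ \pm f(x)\geq0\}\ .
\]

\begin{theorem}\label{teo:exist}
The isolated periodic orbits of $H$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every $j$ there is $\ell$ such that, for every remainder of order
$\ell$ and all sufficiently small $\eps$, each essential orbit is
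$\Oscr(\eps^j)$-close to a periodic orbit of $H+\eps R_\eps$.
\item Given $\eps$ and an inessential orbit, there are $R$ with $\norm R$
arbitrarily small such that the periodic orbits of $H+\eps R$ are exactly
the other periodic orbits of $H$.
\item If an orbit is inessential, then $\Sigma_+$ and $\Sigma_-$ are
contractible. The converse holds when $d\neq5$.
\end{enumerate}
\end{theorem}

One would like (ii) to hold with analytic remainders. This is false.

\begin{theorem}\label{teo:analytic}
For every $n\geq9$ there is a trigonometric polynomial $V(q)$ such that, for
$H=p_1+\frac12|\hat p|^2+\eps V(q)$, the orbit $z_0(\cdot;0)$ is isolated
and inessential, with $d=n-1$ and $\Sigma_\pm$ smooth discs. Nevertheless,
whenever $R_\eps$ is real analytic and tends to zero uniformly on a fixed
complex neighbourhood of the torus, $H+\eps R_\eps$ has periodic orbits
converging to it.
\end{theorem}

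For $V=\sum\sin^3q_j$ the sets $\Sigma_\pm$ are also discs, but
$R_\eps=\eps^\ell\sum\sin q_j$ destroys the orbit. So the isotopy type of
$\Sigma_\pm$ cannot decide the analytic problem.

Theorem~\ref{teo:exist} is close to King's study of the number of critical
points in Morse approximations \cite{Kin77}. The existence of analytic
deformations without critical points is known as Teissier's problem, and it
is treated for two variables in \cite{Gus97}. The singularity behind
Theorem~\ref{teo:analytic} also shows that the homological bound discussed
in \cite[Problem~6B]{Vas15} is not sharp. We borrow from Nabutovsky
\cite{Nab95} the idea of deducing existence from undecidability.

Section~\ref{sec:red} contains the reduction and the proof of
Proposition~\ref{pro:double}. Theorem~\ref{teo:main} is proved in
Section~\ref{sec:main}, and the other three theorems in
Section~\ref{sec:exist}. Families and examples are in
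Section~\ref{sec:applic}. Technical and topological lemmas are collected in
Appendices~\ref{app:tech} and~\ref{app:top}.

\section{Reduction and analytical estimates}\label{sec:red}

\subsection{The reduced potential}

Let $\Yscr=C^0([0,T],\RR^{2n}\times E)$, and let $\Xscr$ be the space of
$C^1$ paths $u=(u_{\hat q},u_{\hat p},u_w)$ with
\[
u_{\hat q}(0)=u_{\hat q}(T)=0\ ,\qquad u_w(0)=u_w(T)\ .
\]
For $z=z_0(\cdot;q)+u$ we set
\[
\Fscr_R(u;q,\eps)=\dot z-X_{H+\eps R}(z)\in\Yscr\ ,\qquad
\Lambda u=u_p(0)-u_p(T)\in\RR^{n-1}\ .
\]
The map $\Fscr_0$ is analytic and vanishes at $u=0$, $\eps=0$. There its
differential in $u$ is
\[
\Lscr u=(\dot u_{\hat q}-Cu_{\hat p},\ \dot u_{\hat p},\
\dot u_w-J\Omega u_w)\ .
\]
This is an isomorphism from $\Xscr$ to $\Yscr$. Indeed, in solving
$\Lscr u=h$, the condition $u_{\hat q}(T)=0$ determines $u_{\hat p}(0)$
because $C$ is invertible, and $u_w(T)=u_w(0)$ determines $u_w(0)$ because
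$e^{TJ\Omega}-\Id$ is invertible. Hence, for small $\eps$ and $h$, the
equation $\Fscr_0=h$ has a unique solution $u=\upsilon(h;q,\eps)$ in a fixed
ball of $\Xscr$, and $\upsilon$ is analytic.

\begin{lemma}\label{lem:W}
For small $\eps$ and $\norm R\leq1$ there is a smooth function
$W_R(\cdot,\eps)$ whose critical points correspond bijectively to the
periodic orbits of $H+\eps R$, through the value of $q$ at $q_1=0$. The
function $W=W_0$ is analytic up to $\eps=0$, and
\begin{equation}\label{frm:WR}
\norm{\nabla W_R-\nabla W}_{C^1}\leq c\norm R\ .
\end{equation}
If $R$ is holomorphic and bounded by a small $\eta$ on a fixed complex
neighbourhood of the torus, then $\nabla W_R-\nabla W$ is holomorphic and
bounded by $c\eta$ on a fixed complex strip.
\end{lemma}

\begin{proof}
The difference $\Fscr_R-\Fscr_0=-\eps X_R(z)$ has $C^1$ norm
$\Oscr(\eps\norm R)$ in $(u,q)$. So $u\mapsto u-\Lscr^{-1}\Fscr_R(u)$ is a
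contraction of a fixed ball, with a fixed point $u_R=\Oscr(\eps)$ that is
smooth in $q$, and $u_R-u_0=\Oscr(\eps\norm R)$. We have
$\partial_qu_R=-(\partial_u\Fscr_R)^{-1}\partial_q\Fscr_R$, and $\Fscr_0$
has bounded second derivatives. Therefore
\begin{equation}\label{frm:uR}
\norm{u_R-u_0}_{\Xscr}+\norm{\partial_q(u_R-u_0)}_{\Xscr}
\leq c\,\eps\norm R\ .
\end{equation}
Let $\eps TW_R$ be the action of $z_0+u_R$ for the Hamiltonian $H+\eps R$.
For $R=0$ this action is analytic and vanishes at $\eps=0$, so $W$ is
analytic. Among paths with $w(0)=w(T)$, the first variation of the action at
a solution of Hamilton's equations is
\begin{equation}\label{frm:var}
\inter{\hat p(0),\delta\hat q(0)}-\inter{\hat p(T),\delta\hat q(T)}\ .
\end{equation}
Consequently
\begin{equation}\label{frm:jump}
\eps T\,\nabla W_R=\Lambda u_R\ ,
\end{equation}
and \eqref{frm:WR} follows from \eqref{frm:uR}. For holomorphic $R$ the same
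contraction works with complex $q$.

If $\nabla W_R(q)=0$, the endpoints of $z_0+u_R$ have the same angles, the
same $p$ and $w$, and the same energy. Since $\partial_{p_1}(H+\eps R)>0$,
they coincide. Conversely, along a periodic orbit in $\Vscr$ the velocity
$\dot z$ is close to $\dot z_0$. Thus the orbit crosses $q_1=0$ once per
period, and from that instant it has the form $z_0+u$ with $u\in\Xscr$
small. If $\Vscr$ is small enough, uniqueness gives $u=u_R$.
\end{proof}

\subsection{Prescribing the effect of a remainder}

Let $\Tscr$ be the space of trigonometric polynomials in $q$ of degree at
most two.

\begin{lemma}\label{lem:jets}
Let $P_0\in\Tscr$ with $\norm{P_0}\leq1/2$, and let $\theta\in\TT^{n-1}$.
For every small vector $v$ and small symmetric matrix $B$ there is
$P\in\Tscr$, depending continuously on the data, with
$\norm{P-P_0}\leq c(|v|+|B|)$ and
\[
\nabla W_P(\theta)=\nabla W_{P_0}(\theta)+v\ ,\qquad
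D^2W_P(\theta)=D^2W_{P_0}(\theta)+B\ .
\]
The smallness required of $v$ and $B$ is independent of $\eps$.
\end{lemma}

\begin{proof}
The function $W_P$ is analytic in $(q,\eps,P)$. Differentiating the action
at $\eps=0$ and using \eqref{frm:var} gives $W_P(q,0)=W(q,0)+P(q)$. Take
$P=P_0+\inter{v',s}+\frac12\inter{B's,s}$ with $s_j=\sin(q_j-\theta_j)$. The
resulting map $(v',B')\mapsto(v,B)$ fixes the origin and is the identity for
$\eps=0$. Hence it is uniformly $C^1$-close to the identity on a fixed ball,
and the inverse function theorem applies.
\end{proof}

\begin{lemma}\label{lem:kick}
For every smooth $P$ on $\TT^{n-1}$ with small $C^2$ norm there is $R$ with
$\norm R\leq c\norm P$ and $\nabla W_R=\nabla W+\nabla P$. The periodic
orbits of $H$ whose critical points lie outside the support of $P$ are
unchanged.
\end{lemma}

\begin{proof}
Near the section $q_1=0$, let $s(z)$ be the time elapsed since the
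$H$-orbit of $z$ crossed it, negative before the crossing. Let
$(\bar q,\bar p,\bar w)$ be the values of $(q,p,w)$ at the crossing. Then
$(s,H,\bar q,\bar p,\bar w)$ are canonical flow-box coordinates. Choose a
smooth $\beta$ with integral one and support in a short interval
$(-\tau,0)$, and set $R=T\beta(s)P(\bar q)$.

Inside the box, the flow of $H+\eps R$ has $\dot s=1$, keeps $\bar q$ and
$\bar w$ constant, and has
$\dot{\bar p}=-\eps T\beta(s)\nabla P(\bar q)$. Consider its orbit with the
same initial point as $z_0+u_0$. At time $T$ it is on the section, with the
same $q$ and $w$ as before and with $p$ decreased by $\eps T\nabla P(q)$. It
is therefore $z_0+u_R$, and \eqref{frm:jump} gives the formula. If $q$ is
outside the support of $P$, then $R$ vanishes near this orbit.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:double}}\label{sbs:double}

An analytic shift of time of size $\Oscr(\eps)$ makes the fast angle of
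$\gamma(0)$ vanish. It changes neither $S_r$ nor the form of
\eqref{frm:family}. Let $\theta=\psi(q,\eps)=q+\Oscr(\eps)$ be the slow
angles of $\gamma(0)$. Then $\gamma=z_0(\cdot;\theta)+u$, where $u\in\Xscr$
is small and $\Lambda u=0$. By uniqueness, $u=\upsilon(h;\theta,\eps)$ with
$h=\eps Ng_r+\Oscr(\eps^{r+1})$. From \eqref{frm:jump},
\[
\eps T\,\nabla W(\theta)=\Lambda\upsilon(0)-\Lambda\upsilon(h)
=-\Bigl(\int_0^1\Lambda\,\partial_h\upsilon(sh)\,ds\Bigr)h\ .
\]
At $\eps=0$ the operator acting on $h$ is $-\Lambda\Lscr^{-1}$, which sends
$h$ to $\int_0^Th_p\,dt$. Hence
\begin{equation}\label{frm:G}
G:=\nabla W(\theta)=(\Id+\Oscr(\eps))\,g_r+\Oscr(\eps^r)\ .
\end{equation}
This is \eqref{frm:sel} for $g_r$, with $\Psi=\psi$.

By \eqref{frm:G} we can write $h=\eps N'G+\Oscr(\eps^{r+1})$ with $N'$
analytic. By \eqref{frm:var}, the function
$h\mapsto\Ascr(z_0+\upsilon(h))$ is stationary at $h=0$. Taylor's formula
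with integral remainder of second order gives
\begin{equation}\label{frm:Sr}
S_r=W(\theta)+\eps\inter{BG,G}+\eps^{r+1}\inter{b,G}+\Oscr(\eps^{2r+1})\ ,
\end{equation}
with an analytic matrix $B$ and an analytic vector $b$.

We absorb the two middle terms in a change of variables. Write
\[
W(\theta+\xi)=W(\theta)+\inter{G,\xi}+\inter{K\xi,\xi}\ ,
\]
with $K=K(\theta,\xi,\eps)$ symmetric and analytic. Set
$\xi=\eps YG+\eps^{r+1}y$, where the matrix $Y$ and the vector $y$ solve
\[
Y+\eps Y^\top KY=B\ ,\qquad y+2\eps Y^\top Ky=b\ .
\]
The implicit function theorem at $\eps=0$ provides an analytic solution on
the whole torus. Substitution and comparison with \eqref{frm:Sr} give
$S_r=W\circ\Psi+\Oscr(\eps^{2r+1})$, where $\Psi=\psi+\xi$. Differentiating,
we get \eqref{frm:sel} for $\nabla S_r$, with $A=(D\Psi^\top)^{-1}$.

Finally, let $q$ be the label of a periodic orbit of $H+\eps R_\eps$. By
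\eqref{frm:WR}, $\nabla W(\Psi(q))=\Oscr(\eps^r)$. In both cases
$|\Psi-\psi|\leq c(\eps|G|+\eps^{r+1})$, so $G=\Oscr(\eps^r)$. Thus $h$ and
$\Psi-\psi$ are $\Oscr(\eps^{r+1})$. The last assertion follows from
\eqref{frm:uR} and the Lipschitz continuity of $\upsilon$. \qed

\section{Proof of Theorem~\ref{teo:main}}\label{sec:main}

Sufficiency rests on Hadamard's covering argument. In the next lemma $\eps$
is fixed.

\begin{lemma}\label{lem:cover}
Suppose that $\sigma(Dg)\geq s>0$ on $\Gamma_\eps(t)$. Let $e$ be a $C^1$
map with $\sup|e|<t$ and $\sup|De|<s$. Then $g+e$ has exactly one zero in
$\Gamma_\eps(t)$, at distance at most $\sup|e|/s$ from $q^*$.
\end{lemma}

\begin{proof}
The map $g:\Gamma_\eps(t)\to\{|v|<t\}$ is a local diffeomorphism. It is
proper, because the torus is compact and $\Gamma_\eps(t)$ is closed in
$\{|g|<t\}$. So it is a connected covering of a ball, hence a
diffeomorphism. Its inverse $\phi$ is Lipschitz with constant $1/s$. The
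zeros of $g+e$ correspond to the fixed points of $v\mapsto-e(\phi(v))$,
which is a contraction of the ball $|v|\leq\sup|e|$.
\end{proof}

\noindent\emph{(a) implies (b).}
By \eqref{frm:sel} and \eqref{frm:WR}, the labels of the periodic orbits of
$H+\eps R_\eps$ are the zeros of
\begin{equation}\label{frm:ge}
A^{-1}(\nabla W_{R_\eps})\circ\Psi=g+e\ ,\qquad
\norm e_{C^1}=\Oscr(\eps^\ell)\ .
\end{equation}
Lemma~\ref{lem:cover} with $s=t=\delta/2$ gives (b) and the estimate of the
label. Clearly (b) implies (c).

\medskip
\noindent\emph{(c) implies (a).}
Put $U=\Psi(U_\eps)$ and fix $K_1>0$. For small $\eps$, every $W_P$ with
$P\in\Tscr$ and $\norm P<K_1\eps^\ell$ has exactly one critical point
$\vartheta(P)$ in $U$. Otherwise the exceptions along a sequence
$\eps_j\to0$ would define a remainder violating (c).

We claim that $\vartheta(P)$ is always non-degenerate. Suppose that
$\theta=\vartheta(P_0)$ is degenerate. Lemma~\ref{lem:jets} with $v=0$
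gives $P_\pm$, arbitrarily close to $P_0$, such that
\[
\nabla W_{P_\pm}(\theta)=0\ ,\qquad \pm\det D^2W_{P_\pm}(\theta)>0\ .
\]
Fix a closed ball in $U$ centred at $\theta$. By uniqueness,
$\nabla W_{P_\pm}$ has no other zero in it, so its Brouwer degree is $\pm1$.
But both degrees equal that of $\nabla W_{P_0}$, which does not vanish on
the boundary. This contradiction proves the claim. By the implicit function
theorem and uniqueness, $\vartheta(P)$ is continuous in $P$.

Now fix $K>0$ and let $\Gamma=\Psi(\Gamma_\eps(K\eps^\ell))$. By
\eqref{frm:sel} and its derivative there is $K'$, independent of $\eps$,
such that for $\theta=\Psi(q)\in\Gamma$
\begin{equation}\label{frm:compare}
|\nabla W(\theta)|\leq K'\eps^\ell\ ,\qquad
\sigma(D^2W(\theta))\leq2\sigma(Dg(q))+K'\eps^\ell\ .
\end{equation}
We choose $K_1$ large compared with $K+K'$. Lemma~\ref{lem:jets} with
$P_0=0$, $v=-\nabla W(\theta)$ and $B=0$ gives $P_\theta$, continuous in
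$\theta\in\Gamma$, such that $\norm{P_\theta}<K_1\eps^\ell$ and $\theta$ is
critical for $W_{P_\theta}$. Hence
\[
\Gamma\cap U=\{\theta\in\Gamma:\ \vartheta(P_\theta)=\theta\}\ .
\]
This set is open and closed in $\Gamma$, and it contains $\Psi(q^*)$. Thus
$\Gamma\subset U$.

Suppose that $\sigma(Dg(q))<K\eps^\ell$ at some
$q\in\Gamma_\eps(K\eps^\ell)$, and let $\theta=\Psi(q)$. By
\eqref{frm:compare}, $D^2W(\theta)+B$ is singular for a symmetric $B$ with
$|B|\leq(2K+K')\eps^\ell$. Lemma~\ref{lem:jets} then makes $\theta\in U$ a
degenerate critical point of some $W_P$ with $\norm P<K_1\eps^\ell$, against
the claim. Hence $\delta(\eps)\geq K\eps^\ell$ for small $\eps$. Since $K$
is arbitrary, (a) follows. \qed

\begin{proof}[Proof of Corollary~\ref{cor:ranges}]
In case (i), Taylor's formula gives a ball around $q^*$, of radius
proportional to $\eps^\alpha$, such that $\sigma(Dg)\geq c\eps^\alpha$ in
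the ball and $|g|\geq c\eps^{2\alpha}$ on its boundary. So the hypothesis of
Lemma~\ref{lem:cover} holds with $s=c\eps^\alpha$ and $t=c\eps^{2\alpha}$.

In case (ii) we have $G(q^*,\eps)=0$. On a fixed ball around $q_0$ this
gives $|G|\geq c|q-q^*|$, hence $|g|\geq c\eps^\alpha|q-q^*|$. The ball
therefore contains $\Gamma_\eps(c'\eps^\alpha)$ if $c'$ is small. On that
set the identity
\[
L\,Dg=\eps^\alpha DG-(DL)g
\]
gives $\sigma(Dg)\geq c\eps^\alpha$, again for small $c'$. So we can take
$s=c\eps^\alpha$ and $t=c'\eps^\alpha$.

In both cases $\delta\geq\min(s,t)$, which gives (a). The estimate follows
from Lemma~\ref{lem:cover} and \eqref{frm:ge}.
\end{proof}

\section{Existence without non-degeneracy}\label{sec:exist}

\subsection{Proof of Theorem~\ref{teo:free}}

Apply Lemma~\ref{lem:loj} to $\nabla W$. At $\theta=\Psi(q^*)$ we have
$\nabla W=\Oscr(\eps^\ell)$. For $\ell>a$ there is thus a critical point at
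distance $\Oscr(\eps^{\ell/a-1})$ from $\theta$. Conversely, the labels of
the periodic orbits satisfy $g=\Oscr(\eps^\ell)$ by \eqref{frm:sel}.

For the uniform statement, let $\Cscr$ be a small closed ball, centred at
zero, in the space of polynomials of degree at most $k$. For $h\in\Cscr$,
let $\Pi(z,\eps,h)$ be the displacement of $z$ under the time $2\pi$ flow of
$p_1+h$, minus one turn of $q_1$. This map is analytic near
$\Kscr\times[0,1]\times\Cscr$, where $\Kscr=\TT^n\times\{|\hat p|\leq1\}$.
Lemma~\ref{lem:loj} gives an exponent $a=a(n,k)$ for $\Pi$.

For any $H$ as in the statement,
\[
\frac{1}{\mu\omega}H(\hat q,\mu\hat p,\mu^2\eps)=p_1+h\ ,\qquad
h=\Oscr(\mu)\ .
\]
So, after rescaling actions, time and $\eps$ by constants, we may assume
$H=p_1+h$ with $h\in\Cscr$. Let $z$ be the initial point of
$z_0(\cdot;\theta)+u_0$. By \eqref{frm:jump} the jump of $p$ along this path
is $\Oscr(\eps^\ell)$, and by conservation of energy so is the jump of
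$p_1$. Hence $\Pi(z)=\Oscr(\eps^\ell)$, and $\Pi$ has a zero at distance
$\Oscr(\eps^{\ell/a-1})$ from $z$. The orbit through this zero is the
required one. \qed

\subsection{Proof of Theorem~\ref{teo:exist}}

The topological part of the argument is the following statement, proved in
Appendix~\ref{app:top}.

\begin{proposition}\label{pro:top}
Let $f=\Oscr(|x|^3)$ be real analytic, with an isolated critical point at
$0\in\RR^d$, $d\geq1$. There is $\rho_0>0$ such that, for $0<|x|\leq\rho_0$,
\begin{equation}\label{frm:milnor}
\nabla f(x)=\lambda x\quad\Longrightarrow\quad\lambda f(x)>0\ .
\end{equation}
For any such $\rho_0$ and any $\rho<\rho_0$ the following hold.
\begin{enumerate}[label=(\alph*)]
\item If a smooth $\tilde f$ has no critical point in $B_\rho$ and
$4\sup_{B_\rho}|\nabla\tilde f-\nabla f|
<\min_{\rho/2\leq|x|\leq\rho}|\nabla f|$, then $f$ is fillable on $B_\rho$.
\item If $f$ is fillable on $B_\rho$, it is fillable on all smaller balls.
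Moreover, there are smooth $\hat f$ without critical points in $B_{\rho_0}$
such that $\hat f-f$ has arbitrarily small $C^2$ norm and is supported in an
arbitrarily small ball around $0$.
\item If $f$ is fillable on $B_\rho$, then $\Sigma_\pm$ are contractible.
The converse holds for $d\neq5$.
\end{enumerate}
\end{proposition}

Statement (iii) of the theorem is part (c). For $d=0$ the sets $\Sigma_\pm$
are empty, so they are not contractible.

\medskip
\noindent\emph{Proof of (i).}
Take orthogonal coordinates $(x,y)$ centred at an isolated critical point of
$W$, with $x$ in the kernel of the Hessian. Let $K\geq1$ bound the $C^3$
norm of $W$. Put
\[
B=\partial_y^2W(0)\ ,\qquad\mu=\min\{1,\sigma(B)\}\ ,\qquad b=\mu/(8K)\ ,
\]
with $\mu=1$ if there is no $y$. Let $\widetilde W$ satisfy
$\norm{\nabla\widetilde W-\nabla W}_{C^1}\leq\eta\leq b\mu/4$. For
$|x|\leq b$, the map $y\mapsto y-B^{-1}\partial_y\widetilde W(x,y)$ is a
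$\frac12$-contraction of the ball $|y|\leq b$. Call its fixed point
$\widetilde Y(x)$, and set $\tilde f(x)=\widetilde W(x,\widetilde Y(x))$.
For $\widetilde W=W$ this defines $Y$ and, up to a constant, $f$. Since
$\nabla\tilde f=\partial_x\widetilde W(x,\widetilde Y)$, we have
\[
|Y(x)|\leq|x|\ ,\qquad|\widetilde Y-Y|\leq2\eta/\mu\ ,\qquad
|\nabla\tilde f-\nabla f|\leq3K\eta/\mu\ .
\]

Let $\rho$ be half the supremum of the radii $\rho_0\leq\min(b,\eps^j)$ for
which \eqref{frm:milnor} holds. Let
$m=\min_{\rho/2\leq|x|\leq\rho}|\nabla f|$, with $m=1$ if $d=0$. The numbers
$\mu$ and $m$ are positive definable functions of $\eps$ and of the critical
point, in the sense of Appendix~\ref{sbs:loj}. For each $\eps$ there are
finitely many isolated critical points. By (D2) there is therefore $a$ such
that $\mu,m\geq\eps^a$ at all of them, for small $\eps$.

Choose $\ell>2a+j$ and $\widetilde W=W_{R_\eps}$, so that
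$\eta=\Oscr(\eps^\ell)$. For small $\eps$ we have $\eta\leq b\mu/4$ and
$12K\eta/\mu<m$. If the orbit is essential, parts (a) and (b) of
Proposition~\ref{pro:top} show that $\tilde f$ has a critical point
$x\in B_\rho$. This is trivial for $d=0$. Then
$(x,\widetilde Y(x))=\Oscr(\eps^j)$ is a critical point of $W_{R_\eps}$, and
\eqref{frm:uR} gives the claim.

\medskip
\noindent\emph{Proof of (ii).}
Now $\eps$ is fixed. Let $\zeta(y)$ be a cut-off, equal to $1$ for
$|y|\leq b/2$ and supported in $|y|<b$. Take $\hat f$ from
Proposition~\ref{pro:top}(b), with $\rho_0\leq b/4$, and set
$P=\zeta(y)(\hat f-f)(x)$. Consider $W+P$ on the box $|x|\leq\rho_0$,
$|y|\leq b$.

Where $|y|<b/2$ we have $\partial_y(W+P)=\partial_yW$. A critical point
there would have $y=Y(x)$ and $\nabla\hat f(x)=0$, which is impossible.
Where $|y|\geq b/2$, the quantity $|\partial_yW|$ is bounded below, so there
is no critical point if $P$ is small. The box contains exactly one critical
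point of $W$, and $P$ is supported in its interior. Lemma~\ref{lem:kick}
concludes the proof. \qed

\subsection{Proof of Theorem~\ref{teo:analytic}}

Let $d=n-1\geq8$. Let $\Hscr$ be the set of homogeneous polynomials $f$ on
$\RR^d$, with rational coefficients and degree at least three, whose only
complex critical point is the origin. Equivalently, the ideal of the partial
derivatives of $f$ contains all monomials of some degree $k$. Let $k(f)$ be
the least such $k$. By linear algebra, the pairs $(f,k(f))$ can be
enumerated by an algorithm.

Call $f\in\Hscr$ \emph{erasable} if there are arbitrarily small real
polynomials $P$ of degree less than $k(f)$ such that $f+P$ has no critical
point in $B_1$. This is a first order statement over the reals, so it is
decidable by Tarski's theorem \cite{BPR06}. By Euler's identity,
\eqref{frm:milnor} holds for all $x\neq0$. Hence, by
Proposition~\ref{pro:top}(a) and (c), an erasable $f$ has contractible
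$\Sigma_\pm$.

\begin{lemma}\label{lem:novikov}
Some $f\in\Hscr$ is not erasable although $\Sigma_\pm$ are smooth discs.
\end{lemma}

\begin{proof}
We use Novikov's consequence of the Adian--Rabin theorem
\cite[\S10]{VKF74}: no algorithm decides, given a finite presentation of a
group $G$ with $H_1(G)=H_2(G)=0$, whether $G$ is trivial. We first show that
for each such $G$ there is $f\in\Hscr$ such that
\begin{equation}\label{frm:pi1}
\partial\Sigma_+\hbox{ is a homology sphere,}\qquad
\pi_1(\Sigma_+)\cong G\ ,\qquad\pi_1(\partial\Sigma_+)\cong G*G\ .
\end{equation}

The second homology group of the presentation complex is free. By Hopf's
theorem it consists of spherical classes, because $H_2(G)=0$. Attaching
$3$-cells along a basis gives an acyclic $3$-complex with fundamental group
$G$. Embed a three-dimensional simplicial model of it in the open southern
hemisphere of $S^{d-1}$, and let $Q$ be a smooth regular neighbourhood. By
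duality $\partial Q$ is a homology sphere. The codimension is at least
three, so $\pi_1(\partial Q)=G$.

Let $Q'$ be the union of $Q$ and a thin tube joining it to the equator. Add
$Q'$ to the northern hemisphere, remove $-Q'$, and smooth the corners
symmetrically. We obtain a compact domain $\Sigma$ such that $-\Sigma$ is
the closure of its complement. Its boundary is a connected sum of two copies
of $\partial Q$. The northern hemisphere minus $-Q'$ is simply connected by
general position, so $\pi_1(\Sigma)=G$.

Let $\Sigma=\{u\geq0\}$, with $0$ a regular value of $u$. The odd function
$u(x)-u(-x)$ has the same two properties. Approximate it in $C^1$ by an odd
polynomial, and make this homogeneous of degree at least three by inserting
powers of $|x|^2$. Finally, perturb the coefficients to rational ones with
non-zero discriminant. The resulting $f\in\Hscr$ has $\Sigma_+$ isotopic to
$\Sigma$, so it satisfies \eqref{frm:pi1}.

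Such an $f$ can be found from the presentation by an algorithm. Enumerate
$\Hscr$, triangulate each semialgebraic pair $(\Sigma_+,\partial\Sigma_+)$
\cite{BPR06}, and compute its homology and presentations of its fundamental
groups. In parallel, search for Tietze transformations that prove the
isomorphisms in \eqref{frm:pi1}. The search stops because a solution exists.

If the $f$ so found is erasable, then $\Sigma_+$ is contractible and $G$ is
trivial. If $G$ is trivial, then $\partial\Sigma_+$ is a simply connected
homology sphere. By the van Kampen and Mayer--Vietoris theorems,
$\Sigma_\pm$ are then contractible. A compact contractible manifold of
dimension at least six with simply connected boundary is a disc
\cite[\S9]{Mil65}. So, if the lemma were false, $G$ would be trivial exactly
when $f$ is erasable. This would decide the triviality of $G$.
\end{proof}

Fix $f$ as in Lemma~\ref{lem:novikov}. For $b>0$, let $\Bscr$ be the Banach
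algebra of real power series with $\sum|a_\nu|b^{|\nu|}<\infty$. Consider
the polynomial map
\[
(\xi,P)\longmapsto(f+P)\circ(\mathrm{id}+\xi)\in\Bscr\ ,\qquad
\xi\in\Bscr^d,\quad\deg P<k(f)\ .
\]
Its differential at zero is $(\xi,P)\mapsto\inter{\nabla f,\xi}+P$. This is
onto, because every element of $\Bscr$ is a polynomial of degree less than
$k(f)$ plus a $\Bscr$-linear combination of monomials of degree $k(f)$. By
Graves' theorem \cite{Gra50} the map is open at zero. Thus every $\tilde f$
close to $f$ in $\Bscr$ equals $(f+P)\circ(\mathrm{id}+\xi)$ with $\xi$ and
$P$ small. Since $f$ is not erasable, $f+P$ has a critical point in $B_1$,
which tends to $0$ with $P$. It is the image under $\mathrm{id}+\xi$ of a
real point near $0$. Hence $\tilde f$ has a real critical point, which tends
to $0$ as $\tilde f\to f$.

Set $V(q)=f(\sin q_2,\dots,\sin q_n)$, so that $W(\cdot,0)=V$. Let $R_\eps$
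be as in the theorem, and use the coordinates $x_j=\sin q_j$. By
Lemma~\ref{lem:W}, $W_{R_\eps}-W_{R_\eps}(0)$ tends to $f$ in $\Bscr$ if $b$
is small. This gives the periodic orbits.

It remains to identify the germ of $W$. The loops $\gamma=z_0$ satisfy
\eqref{frm:family} with $g_r=\nabla V$ and no error term, and $S_r=V$. The
computation of Section~\ref{sbs:double} then gives $\nabla W=A\nabla V$ and
$V=W+\eps\inter{B\nabla W,\nabla W}$ exactly. Since $\deg f\geq3$, the
function $W(\cdot,\eps)$ is $f$ plus terms of higher degree. So its critical
point at $0$ is isolated, has corank $d$, and its sets $\Sigma_\pm$ are
isotopic to those of $f$. It is inessential by
Theorem~\ref{teo:exist}(iii). \qed

\section{Families of candidates and examples}\label{sec:applic}

\subsection{The breaking of families}\label{sbs:families}

Let $g(q_0,0)=0$. We say that $q_0$ has \emph{depth zero} if $Dg(q_0,0)$ is
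invertible. Suppose instead that its kernel has dimension $d\geq1$, and that
the zeros of $g(\cdot,0)$ near $q_0$ form a $d$-dimensional manifold. Split
$g=(g',g'')$, where $g'$ consists of $n-1-d$ components with independent
differentials. Complete $u=g'$ to local coordinates $(u,y)$. For $\eps=0$
the manifold of zeros is $\{u=0\}$, so
\[
g''=Bu+\eps\bar g(y,\eps)
\]
with $B$ and $\bar g$ analytic. We say that $q_0$ has \emph{depth $\alpha$}
if the corresponding point $y_0$ is a zero of $\bar g$ of depth $\alpha-1$.
This describes a family that, at each order, either survives or breaks into
smaller non-degenerate families, until a point is left.

\begin{lemma}
If $q_0$ has depth $\alpha$, then $Lg=\eps^\alpha G$ as in
Corollary~\ref{cor:ranges}(ii).
\end{lemma}

\begin{proof}
For $\alpha=0$ take $L=\Id$. If $\bar L\bar g=\eps^{\alpha-1}\bar G$, then
$\bigl(\eps^\alpha g',\ \bar L(g''-Bg')\bigr)=\eps^\alpha(u,\bar G)$.
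\end{proof}

So a candidate of depth $\alpha$ is already continued by the normal form of
order $\alpha+1$, the first one that isolates it. The Newton--Kantorovich
condition requires order $2\alpha+1$. With $S_r$ it is enough that
$2r\geq\alpha$, so a single step handles the families that break at second
or third order.

\subsection{Examples: sharpness of the ranges}\label{sbs:examples}

Take $n=2$ and $E=\{0\}$, and write $s=\sin q$. For integers
$\alpha<r\leq2\alpha$, let
\[
H=p_1+\tfrac12(p_1^2+p^2)+\eps V\ ,\qquad
V=\tfrac13s^3-\eps^\alpha s^2+2\eps^{2\alpha}s\ .
\]
This Hamiltonian is already in normal form, and
$g_r=(s^2-2\eps^\alpha s)\cos q$. The candidate $q^*=0$ has
$\sigma(Dg_r)=2\eps^\alpha$. However,
\[
\dot p=-\eps\bigl((s-\eps^\alpha)^2+\eps^{2\alpha}\bigr)\cos q<0
\qquad\hbox{for }|q|<\pi/2\ ,
\]
so there is no periodic orbit nearby. The condition $2\alpha<\ell$ in
Corollary~\ref{cor:ranges}(i) is therefore sharp for $g_r$.

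The case $\alpha=1$, $r=2$ justifies Remark~\ref{rem:eig}. Along the orbit
from $q=0$, $\hat p=0$ one has $\partial_q^2V=-2\eps+\Oscr(\eps^3)$. Order
the variables as $(q,p_1,p)$, as in \cite[Section~3]{PSD18}. The matrix
$M(\eps)$ of that paper, recalled in Appendix~\ref{sbs:M}, is
\[
M(\eps)=T\begin{pmatrix}0&1&0\\0&0&1\\2\eps&0&T\eps\end{pmatrix}
+\Oscr(\eps^2)\ ,\qquad T=2\pi\ .
\]
Its three eigenvalues have modulus asymptotic to $T(2\eps)^{1/3}$. The
spectral hypothesis of \cite{PSD18} thus holds with exponent $1/3<r/2$, but
the orbit cannot be continued.

To see that the range is also sharp for $\nabla S_r$, let
\[
H=p_1+\tfrac12p_1^2+\tfrac12\bigl(p+\eps^{r+1}(2-s)\bigr)^2
+\eps\bigl(\tfrac13s^3+\eps^{2r+1}s\bigr)\ .
\]
The first $r$ normalization steps are trivial, and
$\partial_qS_r=\bigl(s^2-\eps^{2r+1}(1-s)\bigr)\cos q$. There are two
candidates $q^*\sim\pm\eps^{r+1/2}$, both with $\alpha=r+1/2$. Neither can
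be continued, because $\ddot q=-\eps(s^2+\eps^{2r+1})\cos q$.

Finally, the exact threshold is not a function of $\alpha$. For
$g=(\eps^\beta s^2-2\eps^\alpha s)\cos q$ with $0\leq\beta<\alpha$, the
candidate $q^*=0$ has $\sigma(Dg)=2\eps^\alpha$. The nearest critical point
of $g$ is at $q\sim\eps^{\alpha-\beta}$, and $\delta$ has the size
$\eps^{2\alpha-\beta}$ of the critical value.

\section{Conclusions}

Unique continuation from a given order is decided by the number
$\delta(\eps)$ in \eqref{frm:delta}, and $r$ normalization steps give access
to order $2r+1$. For existence alone, every candidate of large order is
close to a true orbit. The isolated orbits guaranteed by a finite order are
exactly the essential ones.

Some questions remain open. The exponent $a(n,k)$ of Theorem~\ref{teo:free}
and the potential of Theorem~\ref{teo:analytic} are not explicit. We do not
know the least dimension in which Theorem~\ref{teo:analytic} holds. In
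corank five the dichotomy of Theorem~\ref{teo:exist} is valid, but we have
no homotopical test for it, since the smooth $h$-cobordism theorem is not
available there.

\appendix

\section{Technicalities}\label{app:tech}

\subsection{A \L ojasiewicz inequality with parameters}\label{sbs:loj}

\emph{Definable} means globally subanalytic. This class of sets and maps
contains the restrictions of analytic functions to compact boxes and is
closed under first order definitions. Its discrete sets are finite. We use
two further facts.
\begin{enumerate}[label=(D\arabic*)]
\item If a bounded definable function of $(x,\eps)$ is continuous in $x$ for
each $\eps>0$, then it is jointly continuous for $\eps$ in some interval
$(0,\eps_1]$ \cite[Chapter~6, \S2]{vdD98}.
\item If $\chi(h,t)>0$ is definable for $t>0$, there is an integer $a$ such
that, for every $h$, one has $\chi(h,t)\geq t^a$ for all sufficiently small
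$t$. This follows from the piecewise uniform asymptotics in
\cite[\S4]{vdDM96}.
\end{enumerate}

\begin{lemma}\label{lem:loj}
Let $F(x,\eps,h)$ be analytic near $\Kscr\times[0,\eps_0]\times\Cscr$, where
$\Kscr$ and $\Cscr$ are products of tori and closed balls. Set
\[
\Delta(x,\eps,h)=\min\bigl\{1,\
\dist\bigl(x,\{x'\in\Kscr:F(x',\eps,h)=0\}\bigr)\bigr\}\ .
\]
There is an integer $a\geq1$ such that, for every $h$, one has
$|F|\geq(\eps\Delta)^a$ on $\Kscr$ for all sufficiently small $\eps>0$.
\end{lemma}

\begin{proof}
The function $\Delta$ is definable, and Lipschitz in $x$. By (D1), for each
$h$ it is continuous on $\Kscr\times(0,\eps_1(h)]$. Taking half the supremum
of the admissible values makes $\eps_1$ definable. For $t>0$, the set where
$\eps\leq\eps_1(h)$ and $\eps\Delta\geq t$ is compact, because $\eps\geq t$
on it. It contains no zero of $F$. Let $\chi(h,t)>0$ be the minimum of $|F|$
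on this set, or $1$ if the set is empty. Apply (D2) with
$t=\eps\Delta\leq\eps$.
\end{proof}

\subsection{The matrix $M(\eps)$}\label{sbs:M}

Let $E=\{0\}$ and let $q^*$ be a zero of $g_r$. In \cite{PSD18}, $M(\eps)$
is the Jacobian at $(q^*,0)$ of
\[
\Upsilon(q(0),\hat p(0))=\Bigl(\hat q(T)-\hat q(0)-(2\pi,0),\
\frac{p(T)-p(0)}{\eps}\Bigr)\ ,
\]
computed with the flow of $H\circ\Phi^{(r)}$. We take $q_1(0)=0$.

\begin{lemma}\label{lem:M}
For $0\leq\alpha<r$, one has $|M(\eps)^{-1}|=\Oscr(\eps^{-\alpha})$ if and
only if $\sigma(Dg_r(q^*,\eps))\geq c\eps^\alpha$.
\end{lemma}

\begin{proof}
Freeze the parameter of $\Phi^{(r)}$. Then $H\circ\Phi^{(r)}$ has the form
\eqref{frm:H}, and the loops $(\Phi^{(r)})^{-1}\circ\gamma$ satisfy
\eqref{frm:family} for it, with the same $g_r$. Its reduced potential $W'$
therefore satisfies \eqref{frm:G}, uniformly in the parameter. Give the
parameter the value $q^*$. The loop with index $q^*$ is then
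$z_0(\cdot;q^*)$, so $\psi(q^*)=q^*$ and $u_0(q^*)=\Oscr(\eps^{r+1})$.
Differentiating \eqref{frm:G}, we get
\[
D^2W'(q^*)=(\Id+\Oscr(\eps))\,Dg_r(q^*)\,(\Id+\Oscr(\eps))+\Oscr(\eps^r)\ .
\]
The derivative in $\hat p(0)$ of the first component of $\Upsilon$ is the
invertible block $TC+\Oscr(\eps)$. Where that component vanishes, the second
one equals $-T\nabla W'$ by \eqref{frm:jump}. So the Schur complement of the
block in $M(\eps)$ is $-TD^2W'(q^*)+\Oscr(\eps^{r+1})$. All blocks are
bounded, and the claim follows.
\end{proof}

\section{Proof of Proposition~\ref{pro:top}}\label{app:top}

The existence of $\rho_0$ follows from the curve selection lemma, as in
\cite{Mil68}. If there were no such $\rho_0$, there would be an analytic arc
$x(s)$ leaving the origin along which $\nabla f=\lambda x$, with
$\lambda\neq0$ and $\lambda f\leq0$. But $df/ds=\lambda\inter{x,x'}$ and
$\inter{x,x'}>0$ for small $s>0$, so $f$ has the sign of $\lambda$. Note
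that, by \eqref{frm:milnor}, zero is a regular value of $f$ on every sphere
of radius at most $\rho_0$.

We shall multiply functions by a positive non-decreasing factor
$\chi(|x|)$. A critical point $x\neq0$ of $\chi v$ satisfies
\begin{equation}\label{frm:chi}
\nabla v=-\frac{\chi'}{\chi|x|}\,v\,x\ ,
\end{equation}
which is impossible where $v$ satisfies \eqref{frm:milnor}.

\begin{lemma}\label{lem:annulus}
Let $v$ be smooth on $B_\rho$, without critical points in $B_{\rho/2}$, and
equal to $f$ near $\partial B_\rho$. Suppose that $v$ satisfies
\eqref{frm:milnor} near $\partial B_{\rho/2}$, and that zero is a regular
value of $v$ on each sphere with radius in $[\rho/2,\rho]$. Then $f$ is
fillable on $B_\rho$.
\end{lemma}

\begin{proof}
On the compact subset of the annulus where $\nabla v$ is radial, $|v|$ is
bounded below. So \eqref{frm:chi} is impossible where $\chi'/\chi$ is large.
Choose $\chi$ constant on $[0,\rho/2]$ and equal to $1$ near $\rho$. Make
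$\chi'/\chi$ large on the annulus, except in two boundary layers where $v$
satisfies \eqref{frm:milnor}. Then $\chi v$ has no critical point.
\end{proof}

\noindent\emph{Proof of (a).}
We may assume $\tilde f(0)=0$. Take a cut-off $\zeta$ equal to $1$ near
$B_{\rho/2}$ and to $0$ near $\partial B_\rho$, with
$|\nabla\zeta|\leq3/\rho$. Set $F=f+\zeta(\tilde f-f)$. Then
$|\nabla F-\nabla f|\leq4\sup|\nabla\tilde f-\nabla f|$, so $F$ has no
critical point in the annulus. On $B_{\rho/2}$ it equals $\tilde f$.

\medskip
\noindent\emph{Proof of (b).}
Let $F$ fill $f$ on $B_\rho$, and let $\rho'<\rho$. Choose a smooth
$s:[\rho'/2,\rho']\to(0,\rho_0)$ with $s(t)=2\rho t/\rho'$ near $\rho'/2$
and $s(t)=t$ near $\rho'$. Set $v(x)=F(2\rho x/\rho')$ on $B_{\rho'/2}$ and
$v(x)=f(s(|x|)x/|x|)$ on the annulus. Lemma~\ref{lem:annulus} gives a
filling $F'$ on $B_{\rho'}$, which we extend by $f$.

Fix a smooth non-decreasing $\chi_0$, equal to $0$ on $[0,1]$ and to $1$ on
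$[2,\infty)$. For $0<\eta<1$ and $2\rho'<\rho_0$, set
\[
\hat f=\bigl(\eta+(1-\eta)\chi_0(|x|/\rho')\bigr)F'\ .
\]
This function has no critical point in $B_{\rho'}$, where it equals
$\eta F'$. By \eqref{frm:chi} it has none in the rest of $B_{\rho_0}$.
Moreover,
\[
\hat f-f=(1-\eta)\bigl(\chi_0(|x|/\rho')-1\bigr)f+\eta(F'-f)
\]
is supported in $B_{2\rho'}$. The first term has $C^2$ norm $\Oscr(\rho')$,
because $f=\Oscr(|x|^3)$. Choose first $\rho'$ and then $\eta$ small.

\medskip
\noindent\emph{Proof of (c).}
Let $F$ fill $f$ on $B_\rho$, and let $\nabla^\perp f$ be the component of
$\nabla f$ orthogonal to $x$. By \eqref{frm:milnor} and compactness, the
field $Z=\kappa\nabla^\perp f+fx$ satisfies $\inter{Z,\nabla f}>0$ near
$\partial B_\rho$ if $\kappa$ is large. Patching it with $\nabla F$, we
extend it so that $\inter{Z,\nabla F}>0$ on $B_\rho$. Then every trajectory
leaves the ball in finite time. Near the sphere,
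\[
\frac{d}{dt}\log|x|=f\ ,\qquad\frac{d}{dt}f>0\ .
\]
So the points that leave the ball immediately are exactly those of the
closed set $\Sigma_+$. By Wa\.zewski's theorem \cite[Chapter~II]{Con78}, the
exit time is continuous and $\Sigma_+$ is a deformation retract of $B_\rho$.
Reversing time gives the same for $\Sigma_-$.

Conversely, let $\Sigma_\pm$ be contractible. Suppose first that $d\leq4$.
Then $\Sigma_+$ is a disc, by Alexander's theorem when $d=4$. So it is
isotopic to a hemisphere $\{\pm x_1\geq0\}$. Use this isotopy, followed by a
convex combination of two defining functions of the hemisphere. This joins
$f|_{\partial B_\rho}$ to $\pm x_1$ through functions having zero as a
regular value. Spreading this path over the annulus gives a function $v$ as
in Lemma~\ref{lem:annulus}, with $v=\pm x_1$ near $B_{\rho/2}$.

Now let $d\geq6$. Choose $\tau>0$ such that $f|_{\partial B_\rho}$ has no
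critical value in $[-\tau,\tau]$, and set
\[
X=B_\rho\cap\{|f|\leq\tau\}\ ,\qquad X_\pm=B_\rho\cap\{f=\pm\tau\}\ .
\]
On $B_\rho\cap\{\pm f\geq\tau\}$, both $\pm f$ and $|x|$ increase strictly
along the field $\pm\nabla f/|\nabla f|+x/|x|$, by \eqref{frm:milnor}. The
backward flow retracts $B_\rho$ onto $X$. The forward flow identifies
$X_\pm$ with $\partial B_\rho\cap\{\pm f\geq\tau\}$, which is diffeomorphic
to $\Sigma_\pm$. Thus $X$ and $X_\pm$ are contractible.

So $X$ is a simply connected $h$-cobordism of dimension at least six between
manifolds with boundary, and $f$ trivializes it along
$X\cap\partial B_\rho$. By the relative $h$-cobordism theorem
\cite{Sma62,Mil65}, $X$ is diffeomorphic to $X_-\times[-\tau,\tau]$, with
second coordinate equal to $f$ near $\partial X$. This coordinate, extended
by $f$ outside $X$, is a filling. \qed

\end{document}
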